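\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Xe}{X_\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}

\title{A short proof of the spectral asymptotics of the Hodge Laplacian
on graph-like manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Egidi and Post on the Hodge
  Laplacian of manifolds shrinking to a metric graph. One explicit
  decomposition of exact forms yields both the convergence of the
  eigenvalues on functions and the divergence in higher degrees. The
  proof needs only the Hodge theorem and the min-max principle, and
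  its constants do not depend on the size of the graph.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Take a finite metric graph $X_0$. Replace each edge $e$ by a cylinder
whose cross-section is a closed manifold $Y_e$ scaled by $\e$, and each
vertex $v$ by a junction $X_v$ scaled by the same factor. The result is
a closed $n$-dimensional \emph{graph-like manifold} $\Xe$; see
Section~\ref{sec:mfd}. Egidi and Post~\cite{EgP} showed that, when the
cross-sections have no cohomology in intermediate degrees, the bounded
part of the Hodge spectrum of $\Xe$ approaches the spectrum of the
graph.

Their proof has two independent halves, one for functions and one for
forms of higher degree, and each half rests on an earlier theorem. We
replace both by one observation. Up to the differential of a form of
relative size $O(\e)$, an exact $p$-form is supported on the cylinders
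and equals $ds\wedge h(s)$ there, with $h(s)$ a harmonic $(p-1)$-form
on the cross-section. For $p=1$ this remainder is the differential of a
function on the graph. If the cross-sections carry no harmonic
$(p-1)$-forms, it is zero.

\subsection{Aim and main results}

Let $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$ denote the eigenvalues
on functions, on $\Xe$ or on $X_0$ with Kirchhoff conditions. Let
$\bar\lambda_1^p\le\bar\lambda_2^p\le\dots$ denote the eigenvalues on
exact $p$-forms. They coincide with those on co-exact $(p-1)$-forms, and
in particular $\bar\lambda_j^1=\lambda_j$ for $j\ge1$. Write $\ell_0$
for the shortest edge length. The constant $A\ge1$ below is defined
in~\eqref{eq:A} and depends only on the isometry types of the building
blocks $X_v$ and $Y_e$.

\begin{thm}\label{thm:main}
  Let $\Xe$ be a compact graph-like manifold of dimension $n\ge2$ over
  $X_0$, and let $\e$ be so small that $r:=1-4A\e/\ell_0>0$.
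  \begin{enumerate}
  \item[(i)] For every $j\ge1$,
    \begin{equation}\label{eq:conv}
      \frac1{\sqrt{\lambda_j(X_0)}}
      \le\frac1{\sqrt{\lambda_j(\Xe)}}
      \le\frac1{r\sqrt{\lambda_j(X_0)}}+A\e.
    \end{equation}
    Hence $\lambda_j(\Xe)=\bar\lambda^1_j(\Xe)\to\lambda_j(X_0)$ as
    $\e\to0$.
  \item[(ii)] If $2\le p\le n-1$ and $H^{p-1}(Y_e)=0$ for all edges
    $e$, then
    \begin{equation}\label{eq:div}
      \bar\lambda_1^p(\Xe)\ge(A\e)^{-2}.
    \end{equation}
    Hence all eigenvalues on exact $p$-forms and on co-exact
    $(p-1)$-forms tend to infinity as $\e\to0$.
  \end{enumerate}
\end{thm}

The two limit statements make up the main theorem
of~\cite[Thm.~1.1]{EgP}. (All references to that paper are to its arXiv
version.) The inequalities are sharper than the ones given there. The
error in~(i) is $O(\e)$ instead of $O(\e^{1/2})$, and the bound in~(ii)
is not divided by the number of edges; compare~\cite[Prop.~5.1 and
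Sec.~6.2]{EgP}. The two corollaries of their theorem take the following
form.

\begin{cor}\label{cor:main}
  Suppose also that $H^k(Y_e)=0$ for all $e$ and $1\le k\le n-2$. Let
  $\Sigma_\e$ be the spectrum of the Hodge Laplacian of $\Xe$ in all
  degrees, and $\Sigma_0$ the spectrum of $X_0$. For every
  $\Lambda>0$, the set $\Sigma_\e\cap[0,\Lambda]$ tends to
  $\Sigma_0\cap[0,\Lambda]$ in Hausdorff distance. If $0\le a<b$ and
  $\Sigma_0$ misses $(a,b)$, then $\Sigma_\e$ misses $(a,b_\e)$, where
  $b_\e=(r^{-1}b^{-1/2}+A\e)^{-2}\to b$.
\end{cor}

\subsection{Related works}

\paragraph{Functions:}
Egidi and Post quote the convergence in~(i) from Exner and
Post~\cite{ExP,Po}, who built on work of Kuchment and Zeng~\cite{KZ}
and of Rubinstein and Schatzman~\cite{RS}. An early version is due to
Colin de Verdi\`ere~\cite{CdV}. That proof averages over cross-sections
and over junctions, compares the two averages by trace estimates, and
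feeds the errors into an eigenvalue comparison lemma. We keep its test
functions for the easy inequality in~\eqref{eq:conv}, and for $p=1$ our
decomposition also amounts to interpolating between such averages. The
trace estimates and the comparison lemma are not needed here, because a
piecewise linear change of variable on the edges absorbs the errors at
the vertices. For a fixed graph the order $\e$ is not new:
Grieser~\cite{Gr} obtained complete expansions by scattering theory.

\paragraph{Forms of higher degree:}
The proof of~(ii) in~\cite{EgP} follows Gentile and Pagliara~\cite{GP}
in using McGowan's lemma~\cite[Lemma~2.3]{McG}. That lemma chooses
primitives on all sets of a cover and reconciles them by solving a
second equation on the overlaps. To apply it, Egidi and Post study the
absolute boundary value problem on a thin cylinder through Dodziuk's
variational formula~\cite{Do}. We borrow from these works the idea of
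bounding eigenvalues by cutting off local primitives; see
also~\cite{AAGLZ} for bounded primitives and uniform spectral gaps. The
difference is that we solve at the vertices first, and then solve for
what is left on each cross-section separately. This second step
preserves vanishing near the ends of a cylinder, so it needs neither
boundary conditions nor corrections on overlaps. Applying a chain
homotopy in one factor of a product is itself a classical device,
familiar from the K\"unneth formula.

\paragraph{Long necks:}
After rescaling, $\Xe$ is a manifold with long necks. The low spectrum
of such manifolds has been studied by splicing, surgery calculus and
Fredholm theory on cylindrical ends~\cite{CLM,HMM,La}, and over general
graphs by Fritzsch~\cite{Fr}. We use none of this theory.

\subsection{Organisation of the paper}

Sections~\ref{sec:graph}--\ref{sec:mfd} fix the notation and recall the
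Hodge theorem. The whole argument is in Section~\ref{sec:proof}.
Section~\ref{sec:ex} derives Corollary~\ref{cor:main} and shows that
the hypothesis in~(ii) is necessary.

\section{Metric graphs and their Laplacians}\label{sec:graph}

Let $(V,E)$ be a finite connected graph with at least one edge,
possibly with loops and multiple edges. Identifying each edge $e$ with
an interval $[0,\ell_e]$, with coordinate $s$, gives the metric graph
$X_0$. Let $W^{1,2}(X_0)$ be the space of continuous functions on $X_0$
that are of class $W^{1,2}$ on every edge. The Kirchhoff Laplacian is
the operator in $L^2(X_0)$ associated with the quadratic form
$\|f'\|^2$ on this space. It has discrete spectrum, and its kernel
consists of the constants. All functions and forms may be taken real.

\section{The Hodge Laplacian and its homotopy operator}\label{sec:hodge}

\subsection{The Hodge theorem}

Let $M$ be a compact oriented Riemannian manifold, possibly with
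boundary. Forms are smooth up to the boundary, and $H^p(M)$ is de Rham
cohomology. Let $G$ be the Green operator of $\Delta=d\delta+\delta d$,
with absolute boundary conditions if $\partial M\ne\emptyset$. The
operator $K=K_M:=\delta G$ lowers degrees by one and is zero on
functions. We use the following textbook facts; see~\cite[Ch.~5,
\S\S8--9]{Ta}.

\begin{thm}[Hodge]\label{thm:hodge}
  The operator $K$ is bounded in $L^2$ and continuous in the
  $C^\infty$ topology, and
  \begin{equation}\label{eq:prim}
    dK\eta=\eta\qquad\text{for every exact form }\eta.
  \end{equation}
  If $M$ is closed, then the space of harmonic $p$-forms is isomorphic
  to $H^p(M)$, and the orthogonal projection $P$ onto the harmonic
  forms satisfies
  \begin{equation}\label{eq:hom}
    dK+Kd=\id-P.
  \end{equation}
\end{thm}

On a closed manifold, $d$ maps the co-exact $(p-1)$-eigenforms with
eigenvalue $\lambda>0$ bijectively onto the exact $p$-eigenforms with
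that eigenvalue, with inverse $\lambda^{-1}\delta$. This gives the
equalities between eigenvalues stated in the introduction.

\subsection{Scaling}\label{sec:scale}

Write $\e M$ for $M$ with its metric multiplied by $\e^2$. The
$L^2$-norm of a $p$-form is then multiplied by $\e^{(\dim M)/2-p}$. We
keep the operators $K$ and $P$ of the unscaled metric. In the norms of
$\e M$, the operator $K$ has norm $\e\|K_M\|$, since it lowers degrees
by one, and $P$ is still an orthogonal projection.

\section{Graph-like manifolds and their building blocks}\label{sec:mfd}

The setting is that of~\cite[Sec.~4.1]{EgP}. Each edge $e$ carries a
closed connected Riemannian $(n-1)$-manifold $Y_e$ of volume $1$. Each
vertex $v$ carries a compact connected Riemannian $n$-manifold $X_v$,
with one boundary component $Y_e$ for every end of an edge $e$ at $v$.
The manifold $\Xe$ is glued, as the graph prescribes, from the
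\emph{vertex neighbourhoods} $\e X_v$ and the \emph{cylinders}
$[0,\ell_e]\times\e Y_e$. It is assumed to be a smooth oriented
Riemannian manifold.

We divide the volume measure of $\Xe$ by $\e^{n-1}$, which changes no
ratio of norms. We write $\|\cdot\|_S$ for the $L^2$-norm over a subset
$S$ of $\Xe$ or $X_0$, and $S^c$ for the complement of $S$. Let
$\pi\colon\Xe\to X_0$ collapse each vertex neighbourhood to its vertex
and each slice $\{s\}\times Y_e$ to the point $s$ of $e$. If
$f\in W^{1,2}(X_0)$, then $f\circ\pi\in W^{1,2}(\Xe)$, and for
measurable $S\subset X_0$ we have
\begin{equation}\label{eq:pull}
  \|d(f\circ\pi)\|_{\pi^{-1}(S)}=\|f'\|_S,\qquad
  \|f\circ\pi\|^2=\|f\|^2+\e\sum_{v\in V}\vol(X_v)\,f(v)^2.
\end{equation}

For $4\e<\ell_0$, let $N\subset X_0$ be the closed $2\e$-neighbourhood
of $V$, and put $U:=\pi^{-1}(N)$. Then $U$ is the disjoint union of the
manifolds $\e U_v$, where $U_v$ is $X_v$ with a collar $[0,2]\times
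Y_e$ attached to each boundary component. The $U_v$ do not depend on
$\e$, and so neither do the constants
\begin{equation}\label{eq:A}
  c:=\max_{v,e}\bigl\{\|K_{U_v}\|,\|K_{Y_e}\|\bigr\},\qquad
  A:=\max\Bigl\{(1+2c)^2,\ 1+\max_v\vol(X_v)\Bigr\}.
\end{equation}

\section{Proof of the main theorem}\label{sec:proof}

Throughout this section, $4A\e<\ell_0$.

\subsection{A decomposition of exact forms}

\begin{prop}\label{prop:dec}
  Every exact $p$-form $\eta$ on $\Xe$ can be written as
  $\eta=d\theta+\rho$, where $\theta$ and $\rho$ are smooth, depend
  linearly on $\eta$, and satisfy
  \begin{equation}\label{eq:dec}
    \|\theta\|\le A\e\|\eta\|,\qquad
    \|\rho\|_U^2\le A\|\eta\|_U^2,\qquad
    \|\rho\|_{U^c}\le\|\eta\|_{U^c}.
  \end{equation}
  The form $\rho$ vanishes within distance $\e$ of the vertex
  neighbourhoods. On the cylinder of $e$ it equals $ds\wedge h_e(s)$,
  where each $h_e(s)$ is a harmonic $(p-1)$-form on $Y_e$.
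\end{prop}

\begin{proof}
  \emph{Step 1: the vertices.} Choose a smooth function
  $\chi\colon\Xe\to[0,1]$, supported in the interior of $U$, with
  $|d\chi|\le2/\e$ and with $\chi=1$ within distance $\e$ of the vertex
  neighbourhoods. On each $\e U_v$ put $\omega:=K_{U_v}\eta$.
  By~\eqref{eq:prim} and Section~\ref{sec:scale}, $d\omega=\eta$ on $U$
  and $\|\omega\|_U\le c\e\|\eta\|_U$. The form
  \[
    \zeta:=\eta-d(\chi\omega)=(1-\chi)\eta-d\chi\wedge\omega
  \]
  is exact on $\Xe$ and vanishes within distance $\e$ of the vertex
  neighbourhoods. Moreover,
  \begin{equation}\label{eq:zeta}
    \|\zeta\|_U\le(1+2c)\|\eta\|_U,\qquad\zeta=\eta\ \text{ on }U^c.
  \end{equation}

  \emph{Step 2: the slices.} On the cylinder of $e$, write
  $\zeta=\alpha(s)+ds\wedge\beta(s)$ with forms $\alpha(s)$ and
  $\beta(s)$ on $Y=Y_e$. With the operators $K$ and $P$ of $Y$, set
  \[
    \tau:=K\alpha(s)-ds\wedge K\beta(s),\qquad
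    \rho:=ds\wedge P\beta(s).
  \]
  Since $K$ and $P$ are continuous in the $C^\infty$ topology, these
  forms are smooth and $\partial_sK\alpha=K\partial_s\alpha$. They
  vanish for $s\le\e$ and $s\ge\ell_e-\e$, because $\zeta$ does. We
  extend them by zero over the vertex neighbourhoods.

  The pull-back $\alpha(s)$ of the exact form $\zeta$ to a slice is
  exact, so $d_YK\alpha=\alpha$. From $d\zeta=0$ we get
  $\partial_s\alpha=d_Y\beta$. Thus, by~\eqref{eq:hom},
  \[
    d\tau=d_YK\alpha+ds\wedge(Kd_Y\beta+d_YK\beta)
         =\alpha+ds\wedge(\beta-P\beta)=\zeta-\rho.
  \]
  Hence $\eta=d\theta+\rho$ with $\theta:=\chi\omega+\tau$.

  On each slice, $K$ has norm at most $c\e$ and $P$ has norm at most
  $1$, and the terms with and without $ds$ are orthogonal. Integrating
  in $s$ gives $\|\tau\|\le c\e\|\zeta\|$, and
  $\|\rho\|_S\le\|\zeta\|_S$ for $S=U$ and $S=U^c$.
  Now~\eqref{eq:zeta} yields both bounds on $\rho$, as well as
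  $\|\theta\|\le c\e\|\eta\|+c\e(1+2c)\|\eta\|\le A\e\|\eta\|$.
\end{proof}

\subsection{Convergence for functions and exact 1-forms}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
  By~\eqref{eq:pull}, the injective map $f\mapsto f\circ\pi$ does not
  increase Rayleigh quotients. The min-max principle gives
  $\lambda_j(\Xe)\le\lambda_j(X_0)$, which is the first inequality
  in~\eqref{eq:conv}.

  For the second, let $u\in C^\infty(\Xe)$ and apply
  Proposition~\ref{prop:dec} to $\eta=du$. The differential
  $d(u-\theta)=\rho$ vanishes along the fibres of $\pi$, and these are
  connected. Therefore
  \[
    u=f\circ\pi+\theta,
  \]
  where $f\in W^{1,2}(X_0)$ is constant within distance $\e$ of each
  vertex. In particular $\e\sum_vf(v)^2\le\|f\|_N^2$.

  Reparametrise each edge piecewise linearly, keeping its total
  length: stretch the two end segments of length $2\e$ by the factor
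  $A$, and the middle segment by the factor
  $(\ell_e-4A\e)/(\ell_e-4\e)\ge r$. This turns $f$ into a function
  $\wt f\in W^{1,2}(X_0)$ that depends linearly on $u$. Stretching a
  segment by a factor $t$ multiplies $\int f^2$ by $t$ and $\int f'^2$
  by $1/t$. Since $r<1$ and $\vol(X_v)\le A-1$, we obtain
  from~\eqref{eq:pull} and~\eqref{eq:dec}
  \begin{align*}
    \|f\circ\pi\|^2&\le A\|f\|_N^2+\|f\|_{N^c}^2
       \le r^{-1}\|\wt f\|^2,\\
    \|\wt f'\|^2&\le A^{-1}\|\rho\|_U^2+r^{-1}\|\rho\|_{U^c}^2
       \le r^{-1}\|du\|^2.
  \end{align*}

  Now choose $u\ne0$ in the span of the first $j+1$ eigenfunctions of
  $\Xe$ such that $\wt f$ is orthogonal to the first $j$ eigenfunctions
  of $X_0$, counting the constants in both cases. This is possible
  because only $j$ linear conditions are imposed. Then
  $\|\wt f\|\le\lambda_j(X_0)^{-1/2}\|\wt f'\|$, and so
  \[
    \|u\|\le\|f\circ\pi\|+\|\theta\|
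    \le\Bigl(\frac1{r\sqrt{\lambda_j(X_0)}}+A\e\Bigr)\|du\|.
  \]
  As $\|du\|\le\lambda_j(\Xe)^{1/2}\|u\|$, the second inequality
  in~\eqref{eq:conv} follows.
\end{proof}

\subsection{Divergence for forms of higher degree}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
  Let $\eta\ne0$ be an exact $p$-form with $\Delta\eta=\lambda\eta$, so
  that $\|\delta\eta\|^2=\lambda\|\eta\|^2$. No $Y_e$ has a non-zero
  harmonic $(p-1)$-form, so $\rho=0$ in Proposition~\ref{prop:dec}.
  Hence
  \[
    \|\eta\|^2=\langle d\theta,\eta\rangle
    =\langle\theta,\delta\eta\rangle\le A\e\sqrt\lambda\,\|\eta\|^2,
  \]
  which gives~\eqref{eq:div}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Convergence of the spectrum and spectral gaps}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
  Every positive point of $\Sigma_\e$ is an eigenvalue on exact
  $p$-forms for some $1\le p\le n$. For $p=1$, and by the Hodge star
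  also for $p=n$, these eigenvalues are the $\lambda_j(\Xe)$ with
  $j\ge1$. For the other $p$ they are at least $(A\e)^{-2}$.

  Choose $m$ with $\lambda_m(X_0)\le\Lambda<\lambda_{m+1}(X_0)$.
  By~\eqref{eq:conv}, for small $\e$ the set
  $\Sigma_\e\cap[0,\Lambda]$ consists of
  $\lambda_0(\Xe),\dots,\lambda_m(\Xe)$, and these converge to
  $\lambda_0(X_0),\dots,\lambda_m(X_0)$. For the gap, $\lambda_j(X_0)\le
  a$ implies $\lambda_j(\Xe)\le a$, while $\lambda_j(X_0)\ge b$ implies
  $\lambda_j(\Xe)\ge b_\e$. Finally, $(A\e)^{-2}>b_\e$.
\end{proof}

For instance, take an infinite family of graphs with unit edge lengths
and $\lambda_1\ge b>0$, such as regular Ramanujan graphs of a fixed
degree at least $3$. Build the manifolds from finitely many types of
blocks with spherical cross-sections. Then one fixed $\e<1/(4A)$ gives
the gap $(0,b_\e)$ in all degrees for the entire family.

\subsection{Cross-sections with non-trivial cohomology}

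\begin{prop}\label{prop:nec}
  If $H^{p-1}(Y_e)\ne0$ for some edge $e$, then
  $\bar\lambda_j^p(\Xe)$ stays bounded as $\e\to0$, for every $j$.
\end{prop}

\begin{proof}
  Let $h\ne0$ be a harmonic $(p-1)$-form on $Y_e$. For
  $0\ne\varphi\in C_c^\infty(0,\ell_e)$, the form
  $\eta=d(\varphi h)=\varphi'\,ds\wedge h$ is non-zero and exact on
  $\Xe$, and $\delta\eta=-\varphi''h$. Its Rayleigh quotient
  $\|\varphi''\|^2/\|\varphi'\|^2$ is independent of $\e$. Let
  $\varphi$ range over a fixed $j$-dimensional space and apply the
  min-max principle.
\end{proof}

The hypothesis in Theorem~\ref{thm:main}(ii) is therefore necessary.
Proposition~\ref{prop:nec} also shows that the supplementary
statement~\cite[Thm.~5.6]{EgP}, which asserts divergence from a fixed
index onwards without that hypothesis, cannot hold. The main theorem
of~\cite{EgP} is not affected.

\end{document}
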